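# ELECTRIC DIPOLE MOMENTS AND NEUTRINO MASS MODELS TO ALL ORDERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith and Touati compared, model by model, the lowest-order flavor structures of the rainbow and closed-loop contributions to electric dipole moments (EDMs). Here all such structures are determined. We give an explicit, complete and non-redundant basis for any model in which $Y_e$ is the only spurion carrying a right-handed charged-lepton index. It holds to all orders in the charged-lepton masses and for any dependence on the other spurions. The enhancement of the rainbows, their correlation with Jarlskog-like invariants and the accuracy of the sum rules are fixed by the $SU(3)$ representations that the spurions can form. For Majorana neutrinos, exactly six structures exist at fourth order in the neutrino masses. The leading quark EDM is then proportional to $\sum_\ell m_\ell d_\ell$, which also gives the first correction to the lepton sum rule.

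## 1 EDMs generated by the CKM phase

In the Standard Model, a closed quark loop, or *bubble*, senses the CKM phase through Jarlskog's determinant [1]. An open quark line, or *rainbow*, involves instead a diagonal entry of a matrix in flavor space. With $A=Y_d^\dagger Y_d$ and $B=Y_u^\dagger Y_u$, the simplest such matrix is $X_q=[B,BAB]$ [2,3].

Let $a_i=m_i^2/v^2$ be the eigenvalues of $A$. Throughout, $(i,j,l)$ is a cyclic permutation of $(1,2,3)$, and

$$\Delta=(a_2-a_1)(a_3-a_1)(a_3-a_2),\qquad \gamma_i=(a_i-a_j)(a_i-a_l),\qquad \Delta/\gamma_i=a_l-a_j .$$

Cyclicity of the trace gives $\mathrm{Tr}\,X_q=\mathrm{Tr}\,AX_q=0$ and $\mathrm{Tr}\,A^2X_q=\det[A,B]$. Tracing $X_q$ against $(A-a_j)(A-a_l)$ in the basis where $A$ is diagonal, we find

$$(X_q)_{ii}=\det[A,B]/\gamma_i . \tag{1}$$

This is the large, strictly correlated enhancement found in Refs. [2,3]. Those papers find the same behavior for Dirac neutrinos, and a smaller, uncorrelated enhancement for Majorana neutrinos. They also propose the sum rule $\sum_i d_i/m_i=0$. These conclusions come from selected lowest-order structures.

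More is known in several directions. For two Hermitian spurions, the Cayley–Hamilton theorem resums the full expansion into seventeen terms, whose EDMs are known [4]. With Majorana neutrinos, the invariants are generated by 34 elements [5]. The covariants have been counted with Hilbert series [6], but such a count does not provide the CP-odd diagonal entries that an EDM measures. We construct a basis for these entries, for all models at once. To our knowledge, this basis is new.

## 2 EDMs generated by arbitrary spurions

### 2.1 Flavor tensors

We use the notation of the leptons, $A=Y_e^\dagger Y_e$. As in Ref. [3], the dipole operator is $\bar E\,Y_eX\sigma_{\mu\nu}L\,H^\dagger F^{\mu\nu}$. When $Y_e$ is real and diagonal, $d_i/m_i$ equals

$$x_i=\mathrm{Im}\,X_{ii}$$

up to a flavor-independent factor. The other spurions, denoted $\Phi$, are singlets of $U(3)_E$ and otherwise arbitrary. We assume:

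1. $X(A,\Phi)\to gXg^\dagger$ under $g\in U(3)_L$, and $X$ is invariant under the other flavor groups.
2. All phases come from the spurions: $X(A^*,\Phi^*)=X(A,\Phi)^*$.
3. $X$ is polynomial in $A$. Power series are treated degree by degree.

The dependence on $\Phi$ is arbitrary, so logarithms of neutrino masses are allowed. Everything in this section also holds if all functions of $\Phi$ are required to be polynomials.

A bubble is the imaginary part of a flavor invariant obeying assumptions 2 and 3. A quark EDM induced by leptonic phases is a bubble, since all its lepton indices are contracted.

A *flavor tensor* of type $(p,q)$, with $p\equiv q \bmod 3$, is a symmetric traceless $SU(3)_L$ tensor $T^{i_1\dots i_p}_{j_1\dots j_q}(\Phi)$. It must be invariant under $U(1)_L$ and the other flavor groups, and satisfy $T(\Phi^*)=T(\Phi)^*$. Conjugating $T$ and exchanging its upper and lower indices gives $T^\dagger$, of type $(q,p)$. We call a tensor *active* in two cases:

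- it has type $(k,k)$ and $T^\dagger=-T$, as may happen for a **1**, **8** or **27**;
- it has type $(k+3r,k)$ with $r\ge1$, as for a **10**, **35** or **28**.

To write components, take a vector $z$ and a covector $w$ with $wz=0$, and set

$$u_i=z_iw_i,\qquad \pi=z_1z_2z_3,\qquad \lambda_1=\sum_i a_iu_i,\qquad \lambda_2=\sum_i a_i^2u_i .$$

Let $\langle\cdots\rangle$ replace each monomial $z_{i_1}\cdots z_{i_p}w_{j_1}\cdots w_{j_q}$ by $\mathrm{Im}\,T^{i_1\dots i_p}_{j_1\dots j_q}$. For example, $\langle u_1u_2\rangle=\mathrm{Im}\,T^{12}_{12}$. Since $T$ is traceless, this is compatible with $\sum_iu_i=0$.

### 2.2 The complete basis

**Theorem.** *Choose a basis, over the real numbers, of the active tensors of each type. Every $x_i$ is a finite sum, over these tensors, of the structures in the last column of Table 1. Each is multiplied by $c_0+c_1a_i+c_2a_i^2$, where the $c$'s are real symmetric polynomials in $a_1,a_2,a_3$. The expansion is unique, and every such sum arises from some $X$. The same holds for the bubbles, with symmetric coefficients.*

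**Table 1:** The $k+1$ structures carried by an active tensor.

| Type | Bubbles | Structures for $x_i$ |
|---|---|---|
| $(0,0)$ | $\langle1\rangle$ | $\langle1\rangle$ |
| $(k,k)$, $k\ge1$ | $\langle\lambda_1^{k-n}\lambda_2^n\rangle$, $0\le n\le k$ | $\langle u_i\lambda_1^{k-1-n}\lambda_2^n\rangle$, $0\le n<k$, and $\langle\lambda_1^k\rangle$ |
| $(k+3r,k)$, $r\ge1$ | $\Delta^r\langle\pi^r\lambda_1^{k-n}\lambda_2^n\rangle$, $0\le n\le k$ | the bubbles divided by $\gamma_i$ |

The bubble column is classical: its degrees are Kostant's generalized exponents for $SU(3)$. The restriction of covariants to diagonal matrices has also been characterized abstractly [7]. The proof below uses only the first fundamental theorem of invariant theory [8]. It states that the polynomial $SL(3)$ invariants of matrices, vectors and covectors are spanned by complete contractions with $\delta$ and $\varepsilon$.

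**Proof.** *Reduction to one tensor.* The matrix-valued polynomials in $A$ of bounded degree form a finite-dimensional representation of $SU(3)$, on which the center acts trivially. It splits into irreducible representations with real Clebsch–Gordan coefficients. Hence $X$ is a finite sum of covariants $F(A;T)$ with real coefficients, each linear in one flavor tensor.

Replacing $F$ by $-F^\dagger$ preserves $\mathrm{Im}\,F_{ii}$ and replaces $T$ by $T^\dagger$. We may therefore assume that $T$ has type $(p,q)=(k+3r,k)$ with $r\ge0$.

*Reduction to vectors.* The tensors $z^{\otimes p}\otimes w^{\otimes q}$ with $wz=0$ are traceless. By irreducibility they span the representation, so it suffices to evaluate $F$ on them.

Compose $F$ with the traceless projection, and contract it with a covector $\eta$ and a vector $\xi$. Then $\eta F\xi$ is a polynomial invariant of $A,z,w,\xi,\eta$, hence a real combination of complete contractions. A product of an upper and a lower $\varepsilon$ reduces to $\delta$'s. Counting indices, each term then contains exactly $r$ determinants of three vectors. Its other factors are traces of powers of $A$ and chains of the form (covector)$A^n$(vector).

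*Evaluation.* Take $A$ diagonal, $wz=0$, and $\xi,\eta$ along the $i$-th axis. Let $\mathcal R$ be the ring of real symmetric polynomials in the $a$'s, and let $\mathcal R_i=\mathcal R+\mathcal Ra_i+\mathcal Ra_i^2$. By the characteristic equation of $A$, $\mathcal R_i$ is a ring. It contains $a_j+a_l$ and $a_ja_l$.

The traces lie in $\mathcal R$. The remaining factors are

$$wA^nz\in\mathcal R\lambda_1+\mathcal R\lambda_2,\qquad \det(A^nz,A^{n'}z,A^{n''}z)\in\mathcal R\,\pi\Delta,$$

$$\eta A^n\xi=a_i^n,\qquad \eta A^nz=a_i^nz_i,\qquad wA^n\xi=a_i^nw_i,$$

$$\det(A^n\xi,A^{n'}z,A^{n''}z)\in\mathcal R_i\,(a_l-a_j)z_jz_l .$$

The first relation follows from the characteristic equation and $wz=0$. Those for the determinants follow from antisymmetry in the $a$'s.

The vector $\xi$ is joined to $\eta$, joined to a $w$, or placed in a determinant. In the last two cases $\eta$ is joined to a $z$. So $F_{ii}$ is an $\mathcal R_i$-combination, with the same coefficients for each $i$, of

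$$\text{(a)}\ \ (\pi\Delta)^r\,p_k,\qquad \text{(b)}\ \ u_i(\pi\Delta)^r\,p_{k-1},\qquad \text{(c)}\ \ (\pi\Delta)^r\,p_k/\gamma_i .$$

Here $p_k$ is a monomial of degree $k$ in $\lambda_1,\lambda_2$. Case (b) requires $k\ge1$, and case (c) requires $r\ge1$. Bubbles involve only (a), with coefficients in $\mathcal R$.

From $\sum_nu_n=0$ we obtain

$$\gamma_iu_i=\lambda_2-(a_j+a_l)\lambda_1 . \tag{2}$$

If $r\ge1$, (a) is $\gamma_i$ times (c), and Eq. (2) reduces (b) to (c). If $r=0$, Eq. (2) reduces (a) to (b) and $\lambda_1^k$. In that case only components with equal upper and lower indices appear. These are real for a Hermitian tensor, so only $(T-T^\dagger)/2$ contributes. This gives Table 1.

Conversely, every entry of the table comes from one of the contractions above. Its coefficient is produced by multiplying by $c_0+c_1A+c_2A^2$.

*Uniqueness.* Suppose that an expansion vanishes identically, and fix $i$ and three distinct $a$'s. It reads $\sum_T\mathrm{Im}\,\varphi_T(T(\Phi))=0$, with real linear forms $\varphi_T$.

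Express the imaginary parts through $T$ and $T^\dagger$, and replace $\Phi$ by $g\Phi$. The matrix elements of inequivalent irreducible representations are linearly independent. Hence $\sum_T\varphi_T(t)\,T(\Phi)=0$ for each type and each constant real tensor $t$ of that type. The $T$'s are independent, so every $\varphi_T$ vanishes.

On $wz=0$, the variables $\pi,u_1,u_2$ are algebraically independent. The linear map $(u_1,u_2)\mapsto(\lambda_1,\lambda_2)$ has determinant $\Delta\neq0$. Also, $\lambda_1$ is not proportional to $u_i$, because $a_j\ne a_l$. The $k+1$ polynomials in each cell of Table 1 are therefore linearly independent. Each coefficient $c_0+c_1a_i+c_2a_i^2$ thus vanishes for $i=1,2,3$ and all distinct $a$'s, which forces $c_0=c_1=c_2=0$. ∎

### 2.3 Correlations and sum rules

Each active tensor has a unique bubble $I$ and a unique structure $\rho_i$ of lowest degree in the $a$'s. Table 1 leaves three possibilities.

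**Singlet.** Here $\rho_i=I$, with neither enhancement nor sum rule.

**Type $(k,k)$, $k\ge1$.** Here $I=\langle\lambda_1^k\rangle$ and $\rho_i=\langle u_i\lambda_1^{k-1}\rangle$, so that

$$\rho_i=\frac1k\frac{\partial I}{\partial a_i},\qquad \sum_i\rho_i=0,\qquad \sum_ia_i\rho_i=I . \tag{3}$$

The rainbow gains one power of $a$. By the uniqueness argument, a single $\rho_i$ and $I$ are linearly independent functions of $\Phi$ for any distinct masses. They are thus never strictly correlated. Nevertheless, the three $\rho_i$ together determine $I$.

For $a_1<a_2<a_3$, Eq. (3) gives $I=(a_3-a_2)\rho_3-(a_2-a_1)\rho_1$. Therefore

$$\max_i|\rho_i|\ \ge\ |I|/(a_3-a_1). \tag{4}$$

**Type $(k+3r,k)$, $r\ge1$.** Here the rainbow gains two powers of $a$ and is strictly correlated with the bubble:

$$\rho_i=I/\gamma_i,\qquad \sum_i\rho_i=\sum_ia_i\rho_i=0 . \tag{5}$$

Equation (1) is one instance.

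Finally, $\sum_ix_i=\mathrm{Im\,Tr}\,X$ is a bubble, and every bubble arises in this way by taking $X\propto\mathbb 1$. Let $N$ be the smallest value of $k+3r$ among the active tensors of a model. Then **the flavor symmetry enforces $\sum_id_i/m_i=0$ at every order below $a^N$, and does not enforce it at order $a^N$.**

## 3 EDMs in the presence of neutrino masses

It remains to list the active tensors of each model. Let $U$ be the PMNS matrix, and $\mathcal J=\mathrm{Im}(U_{11}U_{22}U_{12}^*U_{21}^*)$.

### 3.1 Dirac neutrino masses

Take $\Phi=Y_\nu$, and go to the basis where it is real and diagonal. All tensors are real there, by assumption 2. They are also invariant under the diagonal rephasings. A tensor of type $(k,k)$ then has only components with equal upper and lower indices, so it is Hermitian.

Only the types with $r\ge1$ are therefore active. Every bubble is divisible by $\Delta$. In particular, so are $\sum_ix_i$ and $\sum_ia_ix_i$, to all orders.

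The lowest active type is the **10**, whose only component in this basis is a real $t=T^{123}$. In the charged-lepton basis it becomes $t\,(E+O)/(E-O)$. Here $E$ and $O$ are the sums over even and odd permutations in $\det U=E-O$. Each of the nine products in $EO^*$ has imaginary part $|U_{i\alpha}|^2\mathcal J$, so

$$\langle\pi\rangle=-2t\,\mathrm{Im}(EO^*)=-6t\mathcal J .$$

The leading rainbow and bubble are thus proportional to $\mathcal J(a_l-a_j)$ and $\mathcal J\Delta$. This recovers the pattern of Refs. [2–4], now for any dependence on the neutrino masses. The enhancement is $1/\gamma_e\simeq3\times10^{10}$, with $v=174$ GeV. The same argument applies to the down-type quarks, with $\Phi=Y_u$.

### 3.2 Majorana neutrino masses

Now $\Phi=\Upsilon$ is the symmetric coefficient of the Weinberg operator, with $\Upsilon\to g^*\Upsilon g^\dagger$. In the basis where $\Upsilon$ is real and diagonal, tensors are real and invariant under sign flips. A component can be nonzero only if the values 1, 2 and 3 occur among its indices with the same parity. For nonzero and distinct neutrino masses, this condition describes all the flavor tensors.

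Singlets and octets are then real and diagonal, hence never active. An active **27** has only the components $T^{\alpha\alpha}_{\beta\beta}=-T^{\beta\beta}_{\alpha\alpha}$, and a **10** has only $T^{123}$. The theorem gives

$$x_i=\sum_na_n\sum_{\alpha<\beta}f_{\alpha\beta}\,\mathrm{Im}\big(U_{i\alpha}U_{n\alpha}U^*_{i\beta}U^*_{n\beta}\big)+f_0\,\mathcal J\,(a_l-a_j)+O(a^2), \tag{6}$$

with four real functions of the neutrino masses. Here $N=2$, so the sum rule holds at first order in $a$ whatever these functions are.

Let us now expand in powers of $\Upsilon$, as in Refs. [2,3]. Invariance under $U(1)_L$ requires equal powers of $\Upsilon$ and $S=\Upsilon^*$. At second order, $(2,0)\otimes(0,2)$ contains only Hermitian tensors, since they are obtained by removing or taking traces of $S\otimes S^*$.

At fourth order, the quadratic polynomials in $S$ form $(4,0)\oplus(0,2)$, and those in $\Upsilon$ form $(0,4)\oplus(2,0)$. The products of a block with its own conjugate are again Hermitian. What remains is

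$$(4,0)\otimes(2,0)=(2,2)\oplus(4,1)\oplus(6,0)$$

and its adjoint. There are thus exactly three active tensors. Let $C$ be the cofactor matrix of $\Upsilon$, and contract the upper and lower indices with $\eta$ and $\xi$. The three tensors are

$$\begin{aligned}
T_{27}&=(\eta S\Upsilon S\eta)(\xi\Upsilon\xi)-(\eta S\eta)(\xi\Upsilon S\Upsilon\xi),\\
T_{35}&=(\eta S\eta)\det(S\eta,C\eta,\xi),\\
T_{28}&=(\eta S\eta)^2(\eta C\eta).
\end{aligned}$$

Each is annihilated by $\partial_\eta\cdot\partial_\xi$, hence traceless. Their components involve the quartic rephasing invariants [9]

$$P_i=\mathrm{Im}\big(\Upsilon_{jj}\Upsilon_{ll}\Upsilon_{jl}^{*2}\big),\qquad Q_i=\mathrm{Im}\big(\Upsilon_{ii}\Upsilon_{jl}\Upsilon_{ij}^*\Upsilon_{il}^*\big).$$

For the **27**, $\langle u_iu_n\rangle=K_{in}=2\,\mathrm{Im}[(S\Upsilon S)_{in}\Upsilon_{in}]$. This matrix is symmetric, its rows sum to zero, and

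$$K_{jl}=2(Q_i-Q_j-Q_l-P_i).$$

For the other two tensors, we expand in $\eta$ and use

$$\mathrm{Im}[(S_{jj}S_{ll}+2S_{jl}^2)C_{ii}]=3P_i,\qquad \mathrm{Im}[(S_{ii}S_{jl}+2S_{ij}S_{il})C_{jl}]=-3Q_i .$$

This gives $\langle\pi u_i\rangle=V_i/4$ and $\langle\pi^2\rangle=W/15$, where

$$V_i=P_l-P_j+2(Q_l-Q_j),\qquad W=\sum_n(P_n-4Q_n).$$

By the theorem, **at order $\Upsilon^4$ and to all orders in the charged-lepton masses, $x_i$ is a unique $\mathcal R_i$-combination of six structures:**

$$\begin{aligned}
R_1&=\sum_nK_{in}a_n, & R_2&=\sum_nK_{in}a_n^2, & R_3&=\sum_{n,n'}K_{nn'}a_na_{n'},\\
R_4&=(a_l-a_j)\sum_nV_na_n,\quad & R_5&=(a_l-a_j)\sum_nV_na_n^2,\quad & R_6&=(a_l-a_j)\,\Delta W .
\end{aligned} \tag{7}$$

Each further order in $\Upsilon^\dagger\Upsilon$ costs a factor $(m_\nu/v)^2<10^{-22}$.

The structures of Ref. [2] are $X^{\rm Majo}=[S\Upsilon,SA^T\Upsilon]$ and the invariant $J^{\rm Majo}=-\mathrm{Tr}(AX^{\rm Majo})/2i$, which goes back to Ref. [10]. In our basis,

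$$\mathrm{Im}\,X^{\rm Majo}_{ii}=R_1,\qquad J^{\rm Majo}=-\tfrac12R_3 .$$

They belong to a **27** rather than a **10**. This explains both the smaller enhancement and the decorrelation observed in Ref. [2]. Moreover, Eq. (4) turns the four orders of magnitude found there numerically into a bound valid for all neutrino masses, angles and phases:

$$\max_i\big|\mathrm{Im}\,X^{\rm Majo}_{ii}\big|\ \ge\ \frac{2\,|J^{\rm Majo}|}{a_\tau-a_e}\simeq1.9\times10^4\,|J^{\rm Majo}| . \tag{8}$$

The constant is optimal: equality holds when $\Upsilon$ mixes only $e$ and $\tau$.

Through second order in $a$, the most general EDM at order $\Upsilon^4$ is

$$x_i=(b_0+b_1a_i+b_2\,\mathrm{Tr}A)R_1+b_3R_2+b_4R_3+b_5R_4+O(a^3),$$

with real constants $b_n$. Summing over flavors gives

$$\sum_ix_i=(b_1+3b_4)R_3+O(a^3),\qquad \sum_ia_ix_i=b_0R_3+O(a^3).$$

The only bubble of degree two is $R_3$, so it also tunes the quark EDMs. Provided $b_0\neq0$, we obtain

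$$\frac{d_q}{m_q}=\frac{\kappa_q}{v^2}\sum_\ell m_\ell d_\ell+O(a^3),\qquad \sum_\ell\frac{d_\ell}{m_\ell}=\frac{\kappa}{v^2}\sum_\ell m_\ell d_\ell+O(a^3). \tag{9}$$

The constants $\kappa_q$ and $\kappa$ do not depend on the neutrino masses, angles or phases.

The independence of quark and lepton EDMs stated in Ref. [2] therefore holds for one lepton at a time. At leading order, any two lepton EDMs fix the third one and the quark EDM.

If one neutrino is massless, its rephasing leaves $\Upsilon$ invariant, and only one $f_{\alpha\beta}$ survives in Eq. (6). The $f_0$ term drops out of $\sum_ia_ix_i$. Equation (9) then holds even without expanding in $\Upsilon$, with $\kappa_q$ and $\kappa$ depending on the neutrino masses but not on the angles or phases.

### 3.3 Seesaw neutrino masses

In the type I seesaw, take the heavy masses real, diagonal and distinct, and let $y_I$ be the rows of $Y_\nu$. We expand in $Y_\nu$ and keep an arbitrary dependence on the heavy masses. Sign flips of the heavy fields force each label $I$ to occur an even number of times. Terms with a single label are Hermitian, so active tensors start at order $Y_\nu^4$. For each pair $I<J$:

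- the terms $y_Iy_Iy_J^*y_J^*$ and their conjugates give one active **1**, **8** and **27**;
- the terms $y_Iy_Jy_I^*y_J^*$ give one active **8** and one **10**, from the product of the symmetric and antisymmetric blocks.

Table 1 then gives exactly $1+2+3+2+1=9$ structures per pair, to all orders in $a$. With $s_i=(Y_\nu)^*_{Ii}(Y_\nu)_{Ji}$ and $h=\sum_is_i$, those of degree zero are

$$x_i=\sum_{I<J}\big[f_1\,\mathrm{Im}\,h^2+f_2\,\mathrm{Im}(s_ih)+f_3\,\mathrm{Im}(s_ih^*)\big]+O(a),$$

where the $f$'s are real functions of the heavy masses for each pair. These combinations are familiar from leptogenesis [11].

Because a singlet is active, $N=0$. The sum $\sum_ix_i=\sum_{I<J}(3f_1+f_2)\,\mathrm{Im}\,h^2+O(a)$ is not protected by the flavor symmetry.

## 4 Conclusion

Table 1 gives every flavor structure that can tune an EDM under the assumptions of Section 2.1. The behaviors found separately in Refs. [2,3] follow from the type of the lowest active tensor. Complex representations give strict correlation and an enhancement by $1/\gamma_i$. Self-conjugate ones, other than the singlet, give a rainbow that is the gradient of the bubble. The resulting sum rules are collected in Table 2.

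**Table 2:** Sum rules. The Majorana proportionalities refer to order $\Upsilon^4$.

| Model | Lowest active tensors | $\sum_i d_i/m_i$ | Leading bubble |
|---|---|---|---|
| CKM, Dirac | **10** | divisible by $\Delta$ | $\propto\gamma_i\,d_i/m_i$ |
| Majorana | **27** | $O(a^2)$, $\propto\sum_i m_id_i$ | $\propto\sum_i m_id_i$ |
| Type I seesaw | **1**, **8** | allowed at order $a^0$ | combination of the $\mathrm{Im}\,h^2$ |

These results concern flavor structures. Their coefficients require loop calculations and may vanish at a given loop order. Logarithms of the charged-lepton masses (or of the down-type masses, for quarks), long-distance effects, $\theta$ terms and further spurions charged under $U(3)_E$ lie outside our assumptions.

## References

1. C. Jarlskog, Phys. Rev. Lett. **55**, 1039 (1985).
2. S. Touati, arXiv:1805.06211; see also arXiv:1912.08996.
3. C. Smith and S. Touati, arXiv:1707.06805.
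4. G. Colangelo, E. Nikolidakis and C. Smith, Eur. Phys. J. C **59**, 75 (2009); L. Mercolli and C. Smith, arXiv:0902.1949; X.-G. He, C.-J. Lee, S.-F. Li and J. Tandean, arXiv:1404.4436.
5. E. E. Jenkins and A. V. Manohar, arXiv:0907.4763; Y. Wang, B. Yu and S. Zhou, arXiv:2107.06274.
6. B. Grinstein, X. Lu, L. Merlo and P. Quílez, arXiv:2312.13349; B. Grinstein, X. Lu, C. Miró and P. Quílez, arXiv:2412.16285.
7. B. Kostant, Amer. J. Math. **85**, 327 (1963); A. Broer, Indag. Math. **6**, 385 (1995); S. Khoroshkin, M. Nazarov and E. Vinberg, Adv. Math. **226**, 1168 (2011).
8. H. Weyl, *The Classical Groups* (Princeton University Press, 1939).
9. E. E. Jenkins and A. V. Manohar, arXiv:0706.4313.
10. G. C. Branco, L. Lavoura and M. N. Rebelo, Phys. Lett. B **180**, 264 (1986).
11. L. Covi, E. Roulet and F. Vissani, Phys. Lett. B **384**, 169 (1996).
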